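\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A Short Proof of Global Classical Solvability for the Full
Compressible Navier--Stokes System in 3D Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

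\begin{document}
\maketitle

\begin{abstract}
Li, Li and L\"u proved that the equations of a viscous, heat-conducting ideal
gas outside a three-dimensional obstacle, with slip and Neumann boundary
conditions, have a unique global classical solution if the initial energy is
small. Vacuum and large oscillations are allowed. We give a simpler proof of
the whole theorem. We replace the physical entropy by a convex function of the
temperature whose slope is nearly truncated. This produces a Lyapunov
functional, and no time-weighted quantity has to be small. The higher
regularity follows from an explicit formula for the density and one further
energy estimate.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\te$ of a viscous,
heat-conducting ideal gas satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\na u)+\na P=\mu\Delta u+(\mu+\lambda)\na\dv u,\\
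c_v\rho(\te_t+u\cdot\na\te)+P\dv u=\kappa\Delta\te+Q,
\end{cases}
\end{equation}
where
\[
P=R\rho\te,\qquad c_v=\frac R{\gamma-1},\qquad
Q=\lambda(\dv u)^2+\frac\mu2|\na u+(\na u)^{\rm tr}|^2 .
\]
The constants obey $\mu,\kappa,R>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$, so
that $Q\ge0$. The gas fills the (connected) exterior domain
$\Om=\mathbb R^3\setminus\overline D$, where $D$ is a smooth, bounded, simply
connected domain. With $n$ the outer unit normal, we impose
\begin{gather}
(\rho,\rho u,\rho\te)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\te_0),\label{ic}\\
u\cdot n=0,\quad \curl u\times n=0,\quad\na\te\cdot n=0
\quad\text{on }\pa\Om,\label{bc}\\
(\rho,u,\te)\to(1,0,1)\quad\text{as }|x|\to\infty.\label{far}
\end{gather}
Condition \eqref{ic} means that the difference of the two sides tends to zero
in $L^2(\Om)$ as $t\to0$.

Global smooth solutions near a constant state in an exterior domain go back to
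Matsumura--Nishida \cite{MN}. In the whole space, Hoff \cite{Ho} treated
discontinuous data by means of the effective viscous flux and estimates on
material derivatives. Classical solutions with small energy, vacuum and large
oscillations were found by Huang--Li--Xin \cite{HLX} for barotropic flow and
by Huang--Li \cite{HL} for \eqref{ns}; see \cite{CK} for the local theory and
\cite{Li20} for vacuum at infinity. Under slip conditions, the barotropic
problem was solved by Cai--Li \cite{CL} in bounded domains and by
Cai--Li--L\"u \cite{CLL} in exterior ones. The corresponding results for
\eqref{ns} are due to Li--L\"u--Wang \cite{LLW} and Li--Li--L\"u \cite{LLL}.
Our purpose is to simplify the proof of the last of these.

All function spaces and spatial integrals are over $\Om$, and $\|\cdot\|_p$ is
the norm of $L^p$. We abbreviate $L^r(0,T;X)$ to $L^rX$. We write
$\dot f=D_tf=f_t+u\cdot\na f$ and
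\[
\nu=2\mu+\lambda,\quad\vt=\te-1,\quad\pi=P-R,\quad\om=\curl u,\quad
G=\nu\dv u-\pi .
\]
The initial energy is
\[
C_0=\int\Big(\tfrac12\rho_0|u_0|^2+R(\rho_0\log\rho_0-\rho_0+1)
+c_v\rho_0(\te_0-\log\te_0-1)\Big).
\]

\begin{theorem}[{\cite[Theorem 1.1]{LLL}}]\label{main}
Fix $\Om$ as above, and let $M>0$, $q\in(3,6)$, $\hat\rho>2$, $\hat\te>1$.
There is $\varepsilon>0$, depending only on
$\mu,\lambda,\kappa,R,\gamma,\hat\rho,\hat\te,M$ and the fixed domain, with
the following property. Suppose that
\begin{gather*}
\rho_0-1\in H^2\cap W^{2,q},\quad u_0\in H^2,\quad\te_0-1\in H^1,\quad
u_0\cdot n=0,\ \ \curl u_0\times n=0\ \text{ on }\pa\Om,\\
0\le\rho_0,\quad\sup\rho_0<\hat\rho,\quad0\le\te_0\le\hat\te,\quad
\|\na u_0\|_2\le M,\quad C_0\le\varepsilon,
\end{gather*}
and that, for some $g\in L^2$,
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g .
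\end{equation}
Then \eqref{ns}--\eqref{far} has a unique classical solution in
$\Om\times(0,\infty)$ such that $0\le\rho\le2\hat\rho$, $\te\ge0$ and, for all
$0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
\rho-1\in C([0,T];H^2\cap W^{2,q}),\\
u\in C([0,T];H^1)\cap L^\infty(0,T;H^2),\quad (u,\vt)\in C((0,T];H^2),\\
u\in L^\infty(\tau,T;H^3\cap W^{3,q}),\quad\vt\in L^\infty(\tau,T;H^4),\\
(u_t,\te_t)\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{cases}
\end{equation}
For every $p\in(2,\infty)$ and $r\in[2,6)$,
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|\rho-1\|_p+\|\na u\|_r+\|\na\te\|_r\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
By interpolation and Sobolev embedding, \eqref{reg} gives \eqref{far} and makes
every derivative in \eqref{ns} continuous for $t>0$. So a solution with this
regularity is classical.
\end{remark}

\begin{remark}
The statement in \cite{LLL} also lists $\na\te_0\cdot n=0$, which we do not
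need. The threshold $\varepsilon$ depends on the domain there as well; see
\cite[Proposition 3.1]{LLL}.
\end{remark}

Let us describe the argument. Under \eqref{bc} the heat production $\int Q$
differs from the mechanical dissipation $\nu\|\dv u\|_2^2+\mu\|\om\|_2^2$, so
the usual entropy inequality fails. In \cite{LLW,LLL} this is overcome by a
simultaneous bootstrap on the density and three functionals, one of them
containing time-weighted norms of $\na\dot u$ and $\dot\te$. The energy
estimate is proved in a weakened form and then again for short times. A
hierarchy of weighted higher-order estimates follows. We change this scheme in
three places.
\begin{itemize}
\item We test the temperature equation with
$(1-\eta^5)\min\{\vt,\delta\}+\eta^5\vt$, where $\delta$ is fixed and $\eta$
is small. The first part sees only a small fraction of $Q$, which the
mechanical dissipation absorbs. The second part retains control of $\na\te$.
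Adding a small multiple of the $H^1$ energy of $u$ gives a decreasing
functional (Lemma \ref{lyap}).
\item After that, Hoff's estimates need only give bounds, so their error terms
can be treated crudely (Lemma \ref{hoff}). The smallness needed to control the
density comes from interpolation (Lemma \ref{dens}).
\item The $W^{2,q}$ regularity of $\rho$ is read off from a formula that
requires no third derivatives of $u$ (Lemma \ref{formula}). The remaining
estimates can therefore be made away from $t=0$, where a single energy
inequality suffices (Lemma \ref{inter}).
\end{itemize}

The modified energy and this arrangement of the proof are, to our knowledge,
new. The other ingredients are not. Truncated functions of the temperature are
familiar from the theory of weak solutions \cite{Fe}. The estimates for $G$,
$\dot u$, $\dot\te$ and $\na\rho$, and the approximation by positive
densities, follow \cite{Ho,HLX,HL,LLL}. Cai--Li \cite{CL} observed that
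$\dot u$ becomes tangent to $\pa\Om$ after a quadratic correction. We use the
corrected field as a test function, as Fan--Jiang--Li--L\"u \cite{FJLL} do for
planar barotropic flow; this removes the boundary integrals of $G$ that occur
in \cite{LLL}. The formula for $\rho$ is modelled on the one-dimensional
formula of Kazhikhov--Shelukhin \cite{KS}. It uses the potential of the
momentum as in Desjardins \cite{De}, and a commutator identity whose planar
form is in \cite{FJLL}. The uniqueness proof follows \cite{CK}, with time
weights in the spirit of \cite{Li17}.

Section 2 contains the standard tools. Section 3 gives the estimates that are
uniform in time, and Section 4 those on bounded time intervals. Theorem
\ref{main} is proved in Section 5. We include proofs of local existence and of
uniqueness, which are omitted in \cite{LLL}.

\section{Preliminaries}

We use the Sobolev, trace and Gagliardo--Nirenberg inequalities
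(see \cite[Chapter II]{Ga})
\begin{equation}\label{sob}
\|f\|_6+\|f\|_{L^3(\pa\Om)}\le C\|\na f\|_2\quad(f\in L^6),\qquad
\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{W^{1,6}}^{3/4}.
\end{equation}
Multiplication by an $H^2$ function is bounded on $H^1$ and on $H^2$. Writing
$f=\rho f+(1-\rho)f$ gives, for $f\in H^1$,
\begin{equation}\label{poin}
\|f\|_2\le\|\rho f\|_2+C\|\rho-1\|_3\|\na f\|_2 .
\end{equation}
We call a field $v$ \emph{tangent} if $v\cdot n=0$ on $\pa\Om$, and
\emph{normal} if $v\times n=0$ there. Since $u$ is tangent,
\begin{equation}\label{calc}
\ddt\int\rho f=\int\rho\dot f,\qquad\ddt\int f=\int(\dot f+f\dv u),\qquad
D_t\pa_if=\pa_i\dot f-\pa_iu\cdot\na f .
\end{equation}
With $U=(u,\vt)$, the last two equations of \eqref{ns} read
\begin{equation}\label{sys}
\rho\dot U+\cA U=\cF,\qquad\cF=\big(-\na\pi,\ c_v^{-1}(Q-P\dv u)\big),
\end{equation}
where $\cA U=(\mu\curl\curl u-\nu\na\dv u,\,-\kappa c_v^{-1}\Delta\vt)$. Under
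\eqref{bc}, $\cA$ is the operator of the quadratic form
$\nu\|\dv u\|_2^2+\mu\|\curl u\|_2^2+\kappa c_v^{-1}\|\na\vt\|_2^2$ on
$V=\{(u,\vt)\in H^1:u\text{ tangent}\}$. We denote the norm of $V^*$ by
$\|\cdot\|_*$, also for each of the two components separately. It is dominated
by the norms of $L^2$ and of $L^{6/5}$. In the velocity component,
$\|\na f\|_*\le C\|f\|_2$.

The following elliptic estimates are known.

\begin{lemma}\label{ell}
Let $2\le p\le6$ and $k\ge0$.
\begin{enumerate}
\item[(a)] If $v\in H^1$ is tangent, then
$\|\na v\|_2\le C(\|\dv v\|_2+\|\curl v\|_2)$.
\item[(b)] If $v$ is tangent or normal, then, whenever the right side is finite,
\[
\|v\|_{W^{1,p}}\le C(\|\dv v\|_p+\|\curl v\|_p+\|v\|_p).
\]
\item[(c)] The orthogonal projection $\cH$ of $L^2$ onto gradient fields is
bounded in $L^p$. Its kernel consists of the tangent, divergence-free fields.
\item[(d)] If $U\in V$ and $\cA U\in W^{k,p}$ in the weak sense, then $U$
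satisfies \eqref{bc} and
\[
\|U\|_{W^{k+2,p}}\le C(\|\cA U\|_{W^{k,p}}+\|U\|_{H^1}).
\]
This holds for $u$ and $\vt$ separately.
\item[(e)] If $u\in H^1\cap W^{2,6}$ is tangent and $\curl u$ is normal, then
\[
\|\na u\|_\infty\le C\big(1+\|\na u\|_2+\|(u,\dv u,\curl u)\|_\infty\big)
\log\big(e+\|u\|_{W^{2,6}}\big).
\]
\end{enumerate}
\end{lemma}

Part (a) is \cite[Theorem 3.2]{vW} and uses that $D$ is simply connected. Part
(c) is the Helmholtz decomposition \cite[Chapter III]{Ga}. In smooth bounded
domains, (b) is proved in \cite{AS}, (d) is the regularity theory of
\cite{ADN}, and (e) is \cite[Lemma 2.7]{CL}. They carry over to $\Om$ by
applying them to $\chi v$, $\chi U$ or $\chi u$. Here $\chi$ runs through one
cut-off equal to $1$ near $\overline D$ and translates of a fixed cut-off
supported away from $\overline D$, so the boundary conditions are preserved.

Applying (b) to $f-\cH f$ shows that $\cH$ is bounded in $W^{1,p}$. Also
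$\cH\curl v=0$ if $v\in H^1$ is normal. The momentum equation is
\begin{equation}\label{mom}
\rho\dot u=\na G-\mu\curl\om .
\end{equation}
Hence $\na G=\cH(\rho\dot u)$, and (b), (c) give, for $2\le p\le6$,
\begin{equation}\label{flux}
\|\na G\|_p\le C\|\rho\dot u\|_p,\qquad
\|\na\om\|_p\le C(\|\rho\dot u\|_p+\|\om\|_p).
\end{equation}
Since $\nu\dv u=G+\pi$, it follows from (b) and \eqref{sob} that
\begin{equation}\label{u6}
\|u\|_{W^{1,6}}\le C(\|\rho\dot u\|_2+\|\na u\|_2+\|\pi\|_6).
\end{equation}

Next we recall the linear transport theory. Let
$X=\{f\in L^\infty:\na f\in H^1\cap W^{1,q}\}$. Since $q>3$, both $X$ and
$H^1\cap W^{1,q}$ are Banach algebras, and $1/f\in X$ if $f\in X$ and $f\ge1$.

\begin{lemma}\label{trans}
Let $u\in L^1(H^2\cap W^{2,6})$ be tangent, with norm $A$ in this space.
\begin{enumerate}
\item[(a)] If $\rho_0\ge0$ and $\rho_0-1\in H^1\cap W^{1,6}$, the continuity
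equation has a unique bounded solution. It satisfies
$\rho-1\in C([0,T];H^1\cap W^{1,6})$, $\rho\ge e^{-CA}\inf\rho_0$, and
$\|\rho-1\|_{H^1\cap W^{1,6}}\le Ce^{CA}(1+\|\rho_0-1\|_{H^1\cap W^{1,6}})$.
\item[(b)] If $f_0\in X$ and $F\in L^1X$, the solution of $\dot f=F$,
$f(0)=f_0$ lies in $C([0,T];X)$, and
$\|f\|_X\le Ce^{CA}(\|f_0\|_X+\|F\|_{L^1X})$.
\end{enumerate}
\end{lemma}

Both parts follow by integrating along trajectories and using the chain rule.
Indeed, the flow of $u$ consists of $C^1$ diffeomorphisms of $\overline\Om$
whose second derivatives are continuous in time with values in $L^2\cap L^6$.

By a \emph{non-vacuum solution} on $[0,T]$ we mean a solution of
\eqref{ns}--\eqref{far} with $\inf\rho>0$, $\te\ge0$ and
\begin{gather*}
\rho-1\in C([0,T];H^1\cap W^{1,6}),\\
U\in C([0,T];H^2)\cap L^2W^{2,6},\qquad U_t\in C([0,T];L^2)\cap L^2H^1 .
\end{gather*}

\begin{lemma}\label{local}
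Let $\rho_0-1\in H^1\cap W^{1,6}$, $\inf\rho_0>0$ and $\te_0\ge0$, and let
$U_0\in H^2$ satisfy \eqref{bc}. Then a non-vacuum solution exists for a time
that depends only on upper bounds for these norms and for $1/\inf\rho_0$.
\end{lemma}

\begin{proof}
Let $T\le1$, and let $\mathcal K$ be the set of $\tilde U\in H^1(0,T;V)$ with
$\tilde U(0)=U_0$ and
\[
[\tilde U]:=\|\tilde U\|_{L^\infty H^2\cap L^2W^{2,6}}
+\|\tilde U_t\|_{L^\infty L^2\cap L^2H^1}\le N .
\]
For large $N$ it contains $e^{-t\cA}U_0$. Given $\tilde U\in\mathcal K$, solve
$\rho_t+\dv(\rho\tilde u)=0$ with datum $\rho_0$, and then the linear problem
\[
\rho U_t+\cA U=f:=\cF(\rho,\tilde U)-\rho\tilde u\cdot\na\tilde U,\qquad
U(0)=U_0 .
\]
Below, $C$ is independent of $N$, and $T$ is small in terms of $N$. Lemma
\ref{trans}(a), the bound $\|\tilde U-U_0\|_{H^1}\le N\sqrt T$ and
interpolation give
\[
\|1/\rho\|_\infty+\|\rho-1\|_{H^1\cap W^{1,6}}+\|\tilde U\|_{H^1\cap W^{1,4}}
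\le C,\qquad\text{so}\quad\|\rho_t\|_{L^2\cap L^4}+\|f\|_2\le C .
\]
Put $\psi=1+\|\na\tilde u\|_\infty$. By \eqref{sob},
$\|\psi\|_{L^2(0,T)}\le C_NT^{1/8}$. We have $\|f\|_6\le C_N\psi$, and
$f_t=(-\na\tilde P_t,0)+f'$ with $\|\tilde P_t\|_2\le C_N$ and
$\|f'\|_2\le C_N\psi(1+\|\tilde U_t\|_{H^1})$. So the norms of $f$ in $L^2L^6$
and of $f_t$ in $L^2V^*+L^1L^2$ are at most $1$.

Construct $U$ by Galerkin's method, with $U_0$ in the approximating spaces.
Differentiating in $t$ and testing with $U_t$ gives
$\|U_t\|_{L^\infty L^2\cap L^2H^1}\le C$. Lemma \ref{ell}(d) then gives
$[U]\le C$. For $N\ge C$, therefore, $\tilde U\mapsto U$ maps $\mathcal K$
into itself. The set $\mathcal K$ is convex and weakly compact in
$H^1(0,T;V)$. The map is weakly continuous, by local compactness of
$(\rho,\tilde U,\na\tilde U)$ in $L^2$ and uniqueness for the two linear
problems. The Schauder--Tychonoff theorem gives a fixed point.

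The differentiated equation gives $U_t\in C([0,T];L^2)$, and then
$U\in C([0,T];H^2)$ by Lemma \ref{ell}(d). Finally, $\te\ge0$ follows by
testing the temperature equation with $\min\{\te,0\}$, because $Q\ge0$ and
$\dv u\in L^1L^\infty$.
\end{proof}

\section{A priori estimates (I): lower-order estimates}

In this section $(\rho,U)$ is a non-vacuum solution on $[0,T]$ with
$\rho_0-1\in H^2\cap W^{2,q}$. Such a solution has the regularity \eqref{reg},
which justifies our computations for $t>0$. This is shown in Lemmas
\ref{formula} and \ref{inter}, whose proofs do not use the present section.

Here the positive constants $c,C$ depend only on the coefficients, $\Om$,
$\hat\rho$ and $M$. In particular they do not depend on $T$, on $\inf\rho_0$ or
on the parameter $\eta\in(0,1)$. We set $\sigma=\min\{1,t\}$,
\begin{gather*}
E_0=\int\big(\rho_0|u_0|^2+(\rho_0-1)^2+\rho_0(\te_0-1)^2\big),\\
a=\|\na u\|_2,\qquad b=\|\na\te\|_2,\qquad z=\|\sqrt\rho\,\dot u\|_2,\qquad
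w=\|\sqrt\rho\,\dot\te\|_2 .
\end{gather*}

\begin{pro}\label{key}
There is $\eta\in(0,1)$, depending only on the coefficients, $\Om$, $\hat\rho$
and $M$, with the following property. If
\begin{equation}\label{data}
\rho_0\le\hat\rho,\qquad\|\na u_0\|_2\le M,\qquad E_0\le\eta^9,
\end{equation}
and $\rho\le2\hat\rho$ on $\Om\times[0,T]$, then $\rho\le3\hat\rho/2$ there.
Moreover,
\begin{gather}
\sup_{[0,T]}\|\rho-1\|_2+\int_0^T\big(\|\na U\|_2^2+\|\na G\|_2^2\big)dt\le C,
\label{unif1}\\
\|\na U(t)\|_2+\|\na U(t)\|_6+\int_t^{t+1}\|\na\dot U\|_2^2\,ds\le C
\qquad(2\le t\le T-1).\label{unif2}
\end{gather}
\end{pro}

The proposition is the combination of the next three lemmas. In each of them
we assume \eqref{data} and $\rho\le2\hat\rho$, and take $\eta$ sufficiently
small.

\begin{lemma}\label{lyap}
We have
\begin{equation}\label{low}
\sup_{[0,T]}\big(\|\rho-1\|_2^2+\|\sqrt\rho\,U\|_2^2\big)
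+\int_0^T(a^2+b^2)\,dt\le C\eta^4,\qquad
\sup_{[0,T]}a^2+\int_0^Tz^2\,dt\le C .
\end{equation}
In particular, by \eqref{flux}, \eqref{unif1} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{ell}(a) we can fix $\delta\in(0,1)$, depending only on
$\mu,\lambda,\Om$, such that
\begin{equation}\label{delta}
\nu\|\dv u\|_2^2+\mu\|\om\|_2^2-\delta\int Q\ge ca^2 .
\end{equation}
Define $h$ on $[-1,\infty)$ by $h(0)=0$ and
\[
h'(s)=(1-\eta^5)\min\{s,\delta\}+\eta^5s .
\]
Then $h''\ge\eta^5$, $h'(s)\le\delta+\eta^5|s|$, and
\begin{equation}\label{h}
\eta^5s^2\le2h(s)\le s^2,\qquad|\min\{s,\delta\}|^3\le2h(s),\qquad
|s-(1+s)h'(s)|\le C|s||h'(s)| .
\end{equation}
For the last inequality, note that $h'(s)=s$ if $s\le\delta$, while
$0\le s-h'(s)\le sh'(s)/\delta$ if $s>\delta$. With $k=\gamma R/\nu$, put
\begin{gather*}
E=\int\Big(\tfrac12\rho|u|^2+R(\rho\log\rho-\rho+1)+c_v\rho h(\vt)\Big),\\
B=\int\big(\nu^{-1}G^2+\mu|\om|^2+k\rho|u|^2\big),\\
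\cL=E+\eta^9B,\qquad\cD=a^2+\eta^5b^2+\eta^9z^2 .
\end{gather*}
The function $\rho\log\rho-\rho+1$ is comparable to $(\rho-1)^2$ on
$[0,2\hat\rho]$, and $\pi=R\rho\vt+R(\rho-1)$. So \eqref{data} gives
$\cL(0)\le K\eta^9$, with $K$ independent of $\eta$. We claim that
\begin{equation}\label{claim}
\cL'+c\cD\le0\qquad\text{as long as }\cL\le2K\eta^9 .
\end{equation}

Suppose that $\cL\le2K\eta^9$. Then \eqref{h} and Lemma \ref{ell}(a) give
\begin{equation}\label{state}
\|\rho-1\|_2+\|\sqrt\rho\,U\|_2+\|\pi\|_2\le C\eta^2,\qquad
\|\rho\min\{\vt,\delta\}\|_3\le C\eta^3,\qquad a\le C .
\end{equation}
Let $N=\|\rho\vt\|_3+\|\pi\|_3+\|\na u\|_3$. These three functions are bounded
by $C$ in $L^2$, and by $C(1+b+z)$ in $L^6$ because of \eqref{u6}. Thus
$N^2\le C(1+b+z)$, and
\begin{equation}\label{aN}
a^2N^2\le C(a^2+ab+az)\le C\eta^{-9/2}\cD .
\end{equation}

Test \eqref{mom} with $u$ and the temperature equation with $h'(\vt)$. Since
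$\ddt\int(\rho\log\rho-\rho+1)=-\int(\rho-1)\dv u$, we obtain
\begin{multline*}
E'+\nu\|\dv u\|_2^2+\mu\|\om\|_2^2+\kappa\int h''(\vt)|\na\te|^2\\
=\int Qh'(\vt)+R\int\rho\big(\vt-\te h'(\vt)\big)\dv u .
\end{multline*}
As $Q\ge0$, the first term on the right is at most
$\delta\int Q+C\eta^5baN$. By \eqref{h} and \eqref{state}, the second is at
most $C\|\vt\|_6\|\rho h'(\vt)\|_3\,a\le Cb(\eta^3+\eta^5N)a$. So
\eqref{delta}, \eqref{aN} and $b\le\eta^{-5/2}\cD^{1/2}$ give
\begin{equation}\label{E}
E'+ca^2+\kappa\eta^5b^2\le C\eta^3ab+C\eta^5baN\le C\eta^{1/4}\cD .
\end{equation}

Next, the continuity and temperature equations imply
\[
\pi_t+\gamma R\dv u=-\dv(\pi u)+(\gamma-1)(\kappa\Delta\te+Q-\pi\dv u).
\]
Test \eqref{mom} with $u_t+ku$, and use
$\nu\dv(u_t+ku)=G_t+\pi_t+\gamma R\dv u$. This yields
\begin{align*}
\tfrac12B'+z^2+k\mu\|\om\|_2^2
={}&\int\rho\dot u\cdot(u\cdot\na u)
-\frac1\nu\int\big(\pi u-(\gamma-1)\kappa\na\te\big)\cdot\na G\\
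&-\frac{\gamma-1}\nu\int(Q-\pi\dv u)G .
\end{align*}
Since $\|u\|_6\le Ca$ and $\|G\|_6+\|\na G\|_2\le Cz$, the right side is at
most $Cz(aN+b)$. Hence
\begin{equation}\label{B}
\eta^9(B'+z^2)\le C\eta^9(a^2N^2+b^2)\le C\eta^4\cD .
\end{equation}
For small $\eta$, the sum of \eqref{E} and \eqref{B} is \eqref{claim}. By
continuity, $\cL(t)+c\int_0^t\cD\,ds\le K\eta^9$ on all of $[0,T]$. Together
with \eqref{state}, this is \eqref{low}.
\end{proof}

From now on $I$ denotes any subinterval of $[0,T]$ of length at most $1$, and
\[
Y=1+b^2+z^2,\qquad Z=\|\na\dot u\|_2^2+w^2 .
\]
By \eqref{low}, $\int_IY\,dt\le C$. From \eqref{low}, \eqref{poin},
\eqref{flux} and \eqref{u6} we get $\|u\|_{H^1}\le C$ and, for $2\le p\le6$,
\begin{equation}\label{Y1}
\|u\|_\infty+\|\na u\|_p+\|(G,\om,\vt)\|_{H^1}\le CY^{1/2},\qquad
\|\na u\|_4^2+\|\te\na u\|_2\le CY .
\end{equation}
Lemma \ref{ell}(d) for the temperature, and \eqref{flux} with $p=6$, then give
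\begin{equation}\label{Y2}
\|\vt\|_{H^2}\le C(w+Y),\qquad\|(G,\om,\vt)\|_{W^{1,6}}\le C(Z^{1/2}+Y).
\end{equation}

\begin{lemma}\label{hoff}
There is a function $\tilde Y$, continuous on $[0,T]$ and satisfying
$cY\le\tilde Y\le CY$, such that
\begin{align}
\tilde Y'+cZ&\le CY^2,\label{H1}\\
(w^2)'+c\|\na\dot\te\|_2^2&\le CY(Z+Y^2).\label{H2}
\end{align}
Moreover, \eqref{unif2} holds, and
\begin{equation}\label{H3}
\sup_{[0,T]}\sigma Y+\int_I\sigma(Z+Y^2)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the velocity.} Extend $n$ to a smooth compactly supported field,
and put
\[
\beta=\big(u\cdot(u\cdot\na n)\big)n,\qquad v=\dot u+\beta .
\]
The operator $D_t$ is tangential to $\pa\Om\times(0,T)$. Applying it to
\eqref{bc} gives
\begin{equation}\label{bdy}
v\cdot n=0,\qquad|\dot\om\times n|\le C|u||\om|\qquad\text{on }\pa\Om .
\end{equation}
Since $|\dot\beta|\le C(|u||\dot u|+|u|^3)$, \eqref{Y1} gives
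$\|\beta\|_2\le C$ and $\|\na\beta\|_2+\|\sqrt\rho\,\dot\beta\|_2\le CY$.
Apply $D_t$ to \eqref{mom}. By \eqref{calc} and $\dot\rho=-\rho\dv u$,
\[
\rho\dot v=\na\dot G-\mu\curl\dot\om+\rho\dot\beta+f,\qquad
|f|\le C|\na u|(|\na G|+|\na\om|),
\]
so $\|f\|_{6/5}\le CY$. Since $\dot P=R\rho\dot\te-P\dv u$, we also have
\[
\|\dot G-\nu\dv v\|_2+\|\dot\om-\curl v\|_2\le C(w+Y).
\]
Now test with $v$. By \eqref{bdy} and \eqref{sob}, the only boundary term is
at most $C\int_{\pa\Om}|u||\om||v|\,dS\le CY\|\na v\|_2$. Therefore
\[
\frac12\ddt\|\sqrt\rho\,v\|_2^2+\nu\|\dv v\|_2^2+\mu\|\curl v\|_2^2
\le C(w+Y)\|\na v\|_2+CY^2,
\]
and Lemma \ref{ell}(a) yields
\begin{equation}\label{v}
\ddt\|\sqrt\rho\,v\|_2^2+c\|\na\dot u\|_2^2\le C(w^2+Y^2).
\end{equation}

\emph{Step 2: the temperature.} Put $S=\dot Q+Q\dv u$. Then
$|S|\le C|\na u|(|\na\dot u|+|\na u|^2)$, so
\begin{equation}\label{S}
\|S\|_{6/5}\le CY^{1/2}(\|\na\dot u\|_2+Y).
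\end{equation}
Test the temperature equation with $\dot\te$, and use
$\int Q\dot\te=\ddt\int Q\vt-\int S\vt$. By \eqref{calc}, \eqref{Y1},
\eqref{Y2} and \eqref{S},
\begin{align*}
\ddt\Big(\frac\kappa2b^2-\int Q\vt\Big)+c_vw^2
&\le Cb\|\na u\|_3\|\na\te\|_6+Cb\|S\|_{6/5}+Cw\|\te\na u\|_2\\
&\le CY(Z^{1/2}+Y).
\end{align*}
Add a large multiple $\Lambda$ of this to \eqref{v}. Young's inequality gives
\eqref{H1} with
\[
\tilde Y=\|\sqrt\rho\,v\|_2^2+\Lambda\Big(\frac\kappa2b^2-\int Q\vt\Big)
+\Lambda' .
\]
Since $|\int Q\vt|\le Cba^{3/2}\|\na u\|_6^{1/2}\le CY^{3/4}$, the function
$\tilde Y$ is comparable to $Y$ if the constant $\Lambda'$ is large.

Next apply $\pa_t+\dv(u\,\cdot)$ to the temperature equation:
\[
c_v\rho D_t\dot\te=\kappa\dv(\na\te_t+u\Delta\te)+S-R\rho D_t(\te\dv u).
\]
The field $\na\te_t+u\Delta\te$ is tangent. Its distance from $\na\dot\te$ in
$L^2$ is at most
\[
C(\|u\|_\infty+\|\na u\|_3)\|\vt\|_{H^2}\le CY^{1/2}(w+Y).
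\]
Also, writing $\te=1+\vt$,
\[
\int\rho|D_t(\te\dv u)||\dot\te|
\le Cw\|\na u\|_3\|\dot\te\|_6
+C\big(w+\|\vt\|_3\|\dot\te\|_6\big)(\|\na\dot u\|_2+Y).
\]
Testing with $\dot\te$, and using \eqref{S} and Young's inequality, we obtain
\eqref{H2}.

\emph{Step 3: integration in time.} By \eqref{H1}, $(\log\tilde Y)'\le CY$. So
$Y(t)\le CY(s)$ for $t-\sigma(t)\le s\le t$, and integration in $s$ gives
$\sigma Y\le C$. It follows that $\sigma Y^2\le CY$ and
$(\sigma\tilde Y)'+c\sigma Z\le CY$. This proves \eqref{H3}.

If $I\subset[1,T]$, then both $w^2$ and the right side of \eqref{H2} have
integral at most $C$ over $I$. For $t\ge2$, integrate \eqref{H2} from $s$ to
$t$ and average over $s\in[t-1,t]$. This gives $w(t)\le C$, and then
$\int_t^{t+1}\|\na\dot\te\|_2^2\,ds\le C$. With \eqref{Y1}, \eqref{Y2} and
\eqref{H3}, this is \eqref{unif2}.
\end{proof}

\begin{lemma}\label{dens}
We have $\rho\le3\hat\rho/2$ on $\Om\times[0,T]$.
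\end{lemma}

\begin{proof}
Let $\Theta=(G,\vt)$. By \eqref{low} and \eqref{poin},
$\int_I\|\Theta\|_2^2\,dt\le C\eta^4$. So \eqref{sob}, \eqref{Y2} and
\eqref{H3} give
\[
\int_I\|\Theta\|_\infty dt
\le C\Big(\int_I\|\Theta\|_2^2dt\Big)^{\frac18}
\Big(\int_I\sigma\|\Theta\|_{W^{1,6}}^2dt\Big)^{\frac38}
\Big(\int_I\sigma^{-\frac34}dt\Big)^{\frac12}\le C\eta^{1/2}.
\]
The continuity equation gives
\[
\nu\dot\rho=-R\rho(\rho-1)-\rho G-R\rho^2\vt\le-R(\rho-1)+C\|\Theta\|_\infty .
\]
Integrate along trajectories and split $[0,t]$ into intervals of length at most
$1$:
\[
\rho(x,t)\le\hat\rho+C\int_0^te^{-R(t-s)/\nu}\|\Theta\|_\infty\,ds
\le\hat\rho+C\eta^{1/2}.
\]
This is at most $3\hat\rho/2$ for small $\eta$.
\end{proof}

\section{A priori estimates (II): higher-order estimates}

We now fix $\eta$. A solution of \eqref{ns}--\eqref{far} with $\rho,\te\ge0$ is
called \emph{strong} on $[0,T]$ if the following quantity is finite:
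\begin{align*}
\cS_T={}&\operatorname*{ess\,sup}_{(0,T)}
\big(\|\rho-1\|_{H^1\cap W^{1,6}}^2+\|u\|_{H^2}^2+\|\vt\|_{H^1}^2
+t\|\vt\|_{H^2}^2\big)\\
&+\int_0^T\big(\|u\|_{W^{2,6}}^2+\|u_t\|_{H^1}^2+\|\vt\|_{H^2}^2+\|P_t\|_2^2
+t\|\vt\|_{W^{2,6}}^2+t\|\te_t\|_{H^1}^2\big)dt .
\end{align*}
Non-vacuum solutions are strong. In each proof of this section, $C$ may also
depend on the quantities named in the statement, but never on $\inf\rho$.

\begin{lemma}\label{strong}
Under the hypotheses of Proposition \ref{key}, $\cS_T$ is bounded in terms of
upper bounds for $T$ and $Y(0)$.
\end{lemma}

\begin{proof}
Apply Gronwall's inequality to \eqref{H1}, and then multiply \eqref{H2} by $t$
and integrate. This gives
\begin{equation}\label{YZ}
\sup_{[0,T]}(Y+tw^2)+\int_0^T\big(Z+t\|\na\dot\te\|_2^2\big)dt\le C .
\end{equation}
With \eqref{Y1} and \eqref{Y2}, this bounds the $H^1$ and $H^2$ norms of $\vt$
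in $\cS_T$. Put
\[
\psi=1+Z^{1/2},\qquad\xi=e+\|\na\rho\|_2+\|\na\rho\|_6 .
\]
By \eqref{Y2}, $\|(\te,\dv u,\om)\|_\infty\le C\psi$. For $p=2,6$, Lemma
\ref{ell}(d) gives
\[
\|u\|_{W^{2,p}}\le C(1+\|\rho\dot u\|_p+\|\na P\|_p)\le C\psi\xi .
\]
So $\|\na u\|_\infty\le C\psi^2\log\xi$ by Lemma \ref{ell}(e). Differentiating
the continuity equation in $x$, we find
\[
\ddt\|\na\rho\|_p\le C\|\na u\|_\infty\|\na\rho\|_p+C\|\na^2u\|_p .
\]
Thus $\xi'\le C\psi^2\xi\log\xi$. By \eqref{YZ}, $\xi\le C$, where from here on
$C$ depends also on $\|\rho_0-1\|_{H^2}$, a norm of the data that we regard as
fixed. Hence $u$ is bounded in $L^2W^{2,6}$. Since
$\|\na P\|_2\le C(b+\|\na\rho\|_2+\|\vt\|_6\|\na\rho\|_3)\le C$, it is bounded
in $L^\infty H^2$ too.

The terms of $\cS_T$ containing $u_t$, $\te_t$ and $P_t$ are now controlled by
\eqref{YZ}, \eqref{poin} and the identities
\[
U_t=\dot U-u\cdot\na U,\qquad P_t=R\rho\dot\te-\dv(Pu).
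\]
Finally,
$\|\vt\|_{W^{2,6}}\le C(\|\na\dot\te\|_2+\|\na u\|_\infty+\psi)$ by Lemma
\ref{ell}(d).
\end{proof}

The next two lemmas require no smallness.

\begin{lemma}\label{formula}
Let $(\rho,U)$ be a strong solution on $[0,T]$, possibly with vacuum, and let
$\rho_0-1\in H^2\cap W^{2,q}$. Then $\rho-1\in C([0,T];H^2\cap W^{2,q})$, with
norm bounded in terms of $q$, $T$, $\cS_T$ and
$\|\rho_0-1\|_{H^2\cap W^{2,q}}$.
\end{lemma}

\begin{proof}
First, $\te\in L^1X$. Indeed, with $s=3(q-2)/(2q)<1$, interpolation gives
\[
\|\vt\|_{W^{2,q}}\le Ct^{-s/2}\big(\|\vt\|_{H^2}+\sqrt t\,\|\vt\|_{W^{2,6}}\big),
\]
and both factors are in $L^2(0,T)$.

Next we integrate $G$ along trajectories. Write $\rho u=\na\Phi+v$, where
$\na\Phi=\cH(\rho u)$ and $\Phi\in L^6$. We have
$u\in C([0,T];H^1)\cap L^\infty H^2$ and $q<6$. With Lemma \ref{trans}(a), this
shows that $\rho u$ belongs to $C([0,T];H^1\cap W^{1,q})$. So do $\na\Phi$ and
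$v$, and hence $\Phi\in C([0,T];X)$. Summing over $j$ and using $\dv v=0$, we
have
\begin{align*}
\pa_j(u^jv)&=\curl(v\times u)+v\cdot\na u,\\
\pa_j(u^j\na\Phi)&=\na(u\cdot\na\Phi)+\na\Phi\dv u-\pa_j\Phi\,\na u^j .
\end{align*}
The field $v\times u$ is normal, because $u$ and $v$ are tangent. Applying
$\cH$ to $\rho\dot u=(\rho u)_t+\pa_j(u^j\rho u)$ therefore gives
\[
\na(G-\dot\Phi)=\cH\big(v\cdot\na u+\na\Phi\dv u-\pa_j\Phi\,\na u^j\big)
\in L^2(H^1\cap W^{1,q}).
\]
As $G-\dot\Phi\in L^6$ for almost every $t$, it follows that
$G-\dot\Phi\in L^2X$. Let $\Gamma$ solve $\dot\Gamma=G$, $\Gamma(0)=0$. Lemma
\ref{trans}(b), applied to $\Gamma-\Phi$, shows that $\Gamma\in C([0,T];X)$.

Now define $\varrho$, $k$ and $\zeta$ by
\[
\dot\varrho=0,\quad\varrho(0)=\rho_0;\qquad
k=\varrho\,e^{(Rt-\Gamma)/\nu};\qquad
\nu\dot\zeta=R\te k,\quad\zeta(0)=1 .
\]
By Lemma \ref{trans}(b) they belong to $C([0,T];X)$, and $\zeta\ge1$. We have
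$\nu\dot k=(R-G)k$ and $\nu\dot\rho=(R-G-P)\rho$. So $d=\rho\zeta-k$ satisfies
$\nu\dot d=(R-G-P)d=-\nu d\dv u$ and $d(0)=0$. Hence $d=0$, that is,
\[
\rho=k/\zeta\in C([0,T];X).
\]
Together with $\rho-1\in C([0,T];H^1\cap W^{1,6})$, this is the asserted
regularity. Each step above bounds the relevant norm by the stated quantities.
\end{proof}

\begin{lemma}\label{inter}
A non-vacuum solution with $\rho_0-1\in H^2\cap W^{2,q}$ satisfies
\eqref{reg}. The norms on $(\tau,T)$ in \eqref{reg} are bounded in terms of
$q$, $\tau$, $T$, $\cS_T$ and $\|\rho_0-1\|_{H^2\cap W^{2,q}}$.
\end{lemma}

\begin{proof}
We work on $(\tau/2,T)$. There $U$, $\rho-1$, $\pi$ and $m=\rho u$ are bounded
in $H^2$, by Lemma \ref{formula}. Put
\[
\ell=1+\|U_t\|_{H^1},\qquad J=\ell+\|\sqrt\rho\,U_{tt}\|_2 ,
\]
so that $\int_{\tau/2}^T\ell^2dt\le C$. The equation $\rho_t=-\dv m$ and the
product rule give
\begin{equation}\label{coef}
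\|\rho_t\|_{H^1}\le C,\qquad\|(m_t,P_t)\|_{H^1}+\|\rho_{tt}\|_2\le C\ell,\qquad
\|(m_{tt},P_{tt})\|_2\le CJ .
\end{equation}

\emph{Step 1: the energy estimate.} Differentiate \eqref{sys} in time:
\begin{equation}\label{once}
\rho U_{tt}+\cA U_t=(f_1,f_2):=\cF_t-\rho_tU_t-m_t\cdot\na U-m\cdot\na U_t .
\end{equation}
By \eqref{coef} and $|Q_t|\le C|\na u||\na u_t|$,
\begin{equation}\label{f}
\|f_1\|_2+\|f_2\|_*\le C\ell,\qquad\|f_2\|_2\le C(\ell+\|u_t\|_{H^2}).
\end{equation}
Apply Lemma \ref{ell}(d) to $u_t$ and then to $\te_t$. Also pair \eqref{once}
with $U_{tt}$, using $\|\cA U_t\|_*\le C\ell$. The results are
\begin{equation}\label{interp}
\|U_t\|_{H^2}\le CJ,\qquad
\|\sqrt\rho\,U_{tt}\|_2^2\le C\ell\|U_{tt}\|_{H^1}.
\end{equation}
A second differentiation gives
\begin{gather*}
\rho D_tU_{tt}+\cA U_{tt}+2\rho_tU_{tt}=(F_1,F_2),\\
(F_1,F_2):=\cF_{tt}-\rho_{tt}U_t-2m_t\cdot\na U_t-m_{tt}\cdot\na U .
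\end{gather*}
The last three terms are at most $C(\ell^2+J)$ in $L^{6/5}$. Moreover
$\|\na\pi_{tt}\|_*\le CJ$, and
\[
|(Q-P\dv u)_{tt}|\le C\big(|\na u_t|^2+|P_t||\na u_t|+|P_{tt}||\na u|
+(|\na u|+P)|\na u_{tt}|\big).
\]
By \eqref{coef} and \eqref{interp}, therefore,
\begin{equation}\label{F}
\|F_1\|_*\le C\ell J,\qquad\|F_2\|_*\le C\ell J+C\|\na u_{tt}\|_2 .
\end{equation}
Test the two components with $W=u_{tt}$ and $W=\te_{tt}$ respectively. In both
cases $|\int\rho_t|W|^2|=|\int m\cdot\na|W|^2|\le CJ\|\na W\|_2$. With Lemma
\ref{ell}(a) and \eqref{poin} we obtain
\begin{align*}
\ddt\|\sqrt\rho\,u_{tt}\|_2^2+c\|u_{tt}\|_{H^1}^2&\le C\ell^2J^2,\\
\ddt\|\sqrt\rho\,\te_{tt}\|_2^2+c\|\te_{tt}\|_{H^1}^2
&\le C\ell^2J^2+C\|u_{tt}\|_{H^1}^2 .
\end{align*}
Also $\ddt\|U_t\|_{H^1}^2\le2\ell\|U_{tt}\|_{H^1}$. For a large constant
$\Lambda$, the function
\[
y=1+\|U_t\|_{H^1}^2+\Lambda\|\sqrt\rho\,u_{tt}\|_2^2+\|\sqrt\rho\,\te_{tt}\|_2^2
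\]
is comparable to $J^2$ and satisfies $y'+c\|U_{tt}\|_{H^1}^2\le C\ell^2y$.
Let $s=t-\tau/2$. By \eqref{interp},
$2sy\le\frac c2s^2\|U_{tt}\|_{H^1}^2+C\ell^2$, and so
\[
(s^2y)'+\frac c2s^2\|U_{tt}\|_{H^1}^2\le C\ell^2(1+s^2y).
\]
Gronwall's inequality and \eqref{interp} bound $U_t$ in
$L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1)$.

\emph{Step 2: spatial regularity.} On $(\tau,T)$ apply Lemma \ref{ell}(d) to
$\cA U=\cF-\rho U_t-m\cdot\na U$. It bounds first $u$ in $H^3$, and then $\vt$
in $H^3$. Now $\rho U_t$, $m\cdot\na U$ and $Q-P\dv u$ are bounded in
$H^2\subset W^{1,q}$, and $\pi$ is bounded in $W^{2,q}$. One more application
bounds $u$ in $W^{3,q}$ and $\vt$ in $H^4$.

\emph{Step 3: existence of the derivatives used in Step 1.} Only here do we use
$\inf\rho>0$. Let $W\in L^2V$ solve the uniformly parabolic equation
$\rho W_t+\cA W=f$. The following standard facts hold away from the initial
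time, for each component separately.
\begin{enumerate}
\item[(i)] If $f\in L^2L^2$, then $W_t\in L^2L^2$ and
$W\in L^\infty H^1\cap L^2H^2$. (Cut off in time and use Galerkin's method
with multiplier $W_t$.)
\item[(ii)] If also $f_t\in L^2V^*$, then $W_t\in L^2V$ and $W_{tt}\in L^2V^*$.
(Take difference quotients in time and use $\rho_t\in L^\infty L^3$.)
\end{enumerate}
By \eqref{once} and \eqref{f}, (i) applies to $u_t$ and then to $\te_t$. So,
away from $t=0$, we have $\ell\in L^\infty$, $J\in L^2$ and
$U_{tt}\in L^2L^2$. The time derivative of $(f_1,f_2)$ equals
$(F_1,F_2)-2\rho_tU_{tt}-\pa_j(m^jU_{tt})$. By \eqref{F}, (ii) therefore
applies to $u_t$ and then to $\te_t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat data without vacuum.

\begin{pro}\label{glob}
Let the data satisfy the hypotheses of Lemma \ref{local}, \eqref{data}, and
$\rho_0-1\in H^2\cap W^{2,q}$. Then there is a solution for all $t\ge0$ that
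is a non-vacuum solution on every $[0,T]$. It satisfies the conclusions of
Proposition \ref{key} and of Lemmas \ref{strong}--\ref{inter}, with bounds that
depend on the data only through $\hat\rho$, $M$, $Y(0)$ and
$\|\rho_0-1\|_{H^2\cap W^{2,q}}$.
\end{pro}

\begin{proof}
Lemma \ref{local} gives a solution on some $[0,T_0]$. Fix $T>T_0$, and suppose
that it has been continued to $[0,T']$ with $T_0\le T'\le T$. Since
$\sup_x\rho$ is continuous in time, Proposition \ref{key} shows that it never
reaches $2\hat\rho$. Lemmas \ref{strong} and \ref{trans}(a) then bound
$\|\rho-1\|_{H^1\cap W^{1,6}}$, $\|U\|_{H^2}$ and $1/\inf\rho$ at time $T'$,
independently of $T'$. So Lemma \ref{local} continues the solution by a step of
fixed length, and finitely many steps reach $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: existence.} For $0<s\le\hat\te$ we have
$s-\log s-1\ge(s-1)^2/(2\hat\te)$. Hence $E_0\le C(\hat\rho,\hat\te)C_0$, and
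we choose $\varepsilon$ so that $E_0\le\eta^9/2$.

Let $\Delta_N$ be the Neumann Laplacian. For $0<\alpha<1$ put
\[
\rho_0^\alpha=\frac{\rho_0+\alpha}{1+\alpha},\qquad u_0^\alpha=u_0,\qquad
\te_0^\alpha=1+(1-s_\alpha\Delta_N)^{-1}(\te_0-1),
\]
where $s_\alpha>0$ is so small that $\|\te_0^\alpha-\te_0\|_{H^1}\le\alpha$.
Then $\te_0^\alpha-1\in H^2$ satisfies the Neumann condition, and
$\te_0^\alpha\ge0$ by the maximum principle. For small $\alpha$ these data
satisfy \eqref{data}, so Proposition \ref{glob} gives global solutions
$(\rho^\alpha,U^\alpha)$. We have
\[
\|\na(\rho_0^\alpha\te_0^\alpha-\rho_0\te_0)\|_2\le C\alpha,\qquad
2\rho_0^\alpha\ge\max\{\rho_0,\alpha\}.
\]
So \eqref{comp} and the momentum equation at $t=0$ give
$z(0)\le\sqrt2\,\|g\|_2+C\sqrt\alpha$. Thus $Y(0)$, and with it every bound in
Proposition \ref{glob}, is uniform in $\alpha$.

Along a sequence $\alpha\to0$, the densities converge locally uniformly. The
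functions $U^\alpha$ converge in $C([\tau,T];H^1)$ on bounded subsets of
$\Om$, for all $0<\tau<T$. The limit $(\rho,U)$ solves \eqref{ns} and
\eqref{bc}, with $0\le\rho\le3\hat\rho/2$ and $\te\ge0$. It satisfies
\eqref{ic}, because $\rho^\alpha-1$, $u^\alpha$ and $\pi^\alpha$ are bounded in
$H^1(0,T;L^2)$. By weak lower semicontinuity it is a strong solution, and it
satisfies \eqref{unif1}, \eqref{unif2} and the bounds of Lemma \ref{inter} for
every $T$. The continuity in time of $U$ required in \eqref{reg} follows from
the bounds on $U_t$. That of $\rho$ follows from Lemma \ref{formula}, applied
to the limit. This proves \eqref{reg}.

\emph{Step 2: large-time behavior.} By \eqref{calc} and \eqref{unif2}, for
$t\ge2$,
\[
\Big|\ddt\|\na U\|_2^2\Big|\le C\big(\|\na U\|_2\|\na\dot U\|_2+\|\na U\|_3^3\big)
\le C(1+\|\na\dot U\|_2).
\]
So $\|\na U\|_2^2$ is uniformly continuous on $[2,\infty)$. It is integrable by
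\eqref{unif1}, and therefore tends to zero. Interpolation with \eqref{unif2}
gives $\|\na U\|_r\to0$ for $2\le r<6$.

The function $d=\rho-1$ is bounded in $L^2\cap L^\infty$ and satisfies
$\nu\dot d+Rd=-\nu d\dv u-G-R\rho\vt$. Multiplying by $6d^5$ and using
\eqref{sob}, we get
\[
\nu\ddt\|d\|_6^6+6R\|d\|_6^6\le C(\|\na U\|_2+\|\na G\|_2).
\]
The right side is in $L^2(0,\infty)$, so $\|d\|_6\to0$. Interpolation
completes the proof of \eqref{decay}.

\emph{Step 3: uniqueness.} Denote the solution of Step 1 by
$(\bar\rho,\bar U)$. Let $(\rho,U)$ be any solution in the class of the theorem
with the same data. On a fixed interval $[0,T]$ put
\[
d=\rho-\bar\rho,\quad W=(v,\phi)=U-\bar U,\quad
K(t)=\int_0^t\|\na v\|_2^2\,ds,\quad y=\|\rho W\|_2^2+K .
\]
By \eqref{ic}, $\rho W=(\rho U-\bar\rho\bar U)-d\bar U$ tends to zero in $L^2$
as $t\to0$. So $y$ is continuous on $[0,T]$ and $y(0)=0$. From
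$d_t+\dv(d\bar u)=-\dv(\rho v)$, $\na\bar u\in L^1L^\infty$ and
$\na\rho\in L^\infty L^3$ we get
\begin{equation}\label{d}
\|d(t)\|_2\le C\int_0^t\|\na v\|_2\,ds\le C\sqrt{tK(t)} .
\end{equation}
With the material derivative taken along $u$, \eqref{sys} gives
\[
\rho\dot W+\cA W=(f_1,f_2):=\cF-\bar\cF-d(\bar U_t+\bar u\cdot\na\bar U)
-\rho v\cdot\na\bar U .
\]
We have $\|P-\bar P\|_2\le R\|\rho\phi\|_2+R\|\bar\te\|_\infty\|d\|_2$, and
$\na u$, $\na\bar u$, $\bar\pi$ are bounded in $L^3$. So \eqref{d} and
H\"older's inequality give
\begin{equation}\label{ff}
\|f_1\|_*^2\le\chi y,\qquad\|f_2\|_*^2\le\chi y+C\|\na v\|_2^2,
\end{equation}
where $\chi=C(1+\|\bar U\|_{H^2}^2+t\|\bar U_t\|_{H^1}^2)$ is in $L^1(0,T)$.

Test the first component with $v$. As $t\to0$, we have
$\int\rho|v|^2\le\|\rho v\|_2\|v\|_2\to0$. Hence Lemma \ref{ell}(a),
\eqref{poin} and \eqref{ff} give
\begin{equation}\label{uv}
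\|\sqrt\rho\,v\|_2^2+K\le C\int_0^t\chi y\,ds .
\end{equation}
The class \eqref{reg} gives no bound on $\te$ near $t=0$, so we test the second
component with the truncation $\phi_k=\max\{-k,\min\{\phi,k\}\}$. Let $j_k$ be
the primitive of the truncation function with $j_k(0)=0$. By \eqref{poin},
\[
\ddt\int\rho j_k(\phi)\le C\big(\|f_2\|_*^2+\|\rho\phi\|_2^2\big),
\]
with $C$ independent of $k$. For fixed $k$,
\[
\int\rho j_k(\phi)\le\|\rho\phi\|_2\|\phi_k\|_2
\le\|\rho\phi\|_2\big(\|\rho\phi\|_2+k\|\rho-1\|_2\big)\to0\qquad(t\to0).
\]
Integrate from $0$ and let $k\to\infty$. By \eqref{ff},
$\|\sqrt\rho\,\phi\|_2^2\le C\int_0^t\chi y\,ds+CK$. With \eqref{uv} this gives
$y\le C\int_0^t\chi y\,ds$, so $y=0$.

Thus $v=0$, $d=0$ and $\rho\phi=0$. Then $f_2=0$ and
$\rho\dot\phi=(\rho\phi)_t+\dv(\rho\phi u)=0$. So for $t>0$ the function
$\phi\in H^2$ is harmonic with zero Neumann data, and $\phi=0$.
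\end{proof}

\end{document}
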